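\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\KC}{K_{\mathbb{C}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\HL}{\mathcal{H}L^{2}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Unitarity of the Complex-Time Segal--Bargmann Transform]{A Short Proof of the Unitarity of the Complex-Time Segal--Bargmann Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a connected Lie group of compact type, with heat kernel $\rho_t$. Driver, Hall, and Kemp proved that, for $|\tau-s|<s$, convolution with the analytically continued heat kernel at the complex time $\tau$ is a unitary map
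\[
B_\tau\colon L^2(K,\rho_s)\to\HL(\KC,\mu_{s,\tau}),
\]
where $\mu_{s,\tau}$ is a heat kernel on the complexification $\KC$. We give a short proof that assumes no earlier case of the theorem. The main change is in the proof of surjectivity, where the semigroup law replaces the averaging lemma and the theory of the $K$-averaged heat kernel. For compact semisimple $K$, the same proof covers every nonzero $\tau$ with $|\tau-s|=s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Segal--Bargmann Transform in Real Time}

The transform of Segal \cite{Segal} and Bargmann \cite{Bargmann} can be described in two steps: solve the heat equation on $\R^d$ up to time $t$, then continue the solution analytically to $\C^d$. This identifies a Gaussian $L^2$ space on $\R^d$ with a Gaussian $L^2$ space of entire functions.

Hall \cite{Hall1994} found that the construction works on a compact Lie group, with heat kernels in place of Gaussians, and Driver \cite{Driver1995} carried it over to groups of compact type. In \cite{DH,Hall1999}, the time $s$ of the measure on the domain was separated from the time $t$ of the transform, subject to $0<t<2s$. Driver, Hall, and Kemp \cite{DHK} then enlarged this interval to the open disk $\D(s,s)=\{\tau\in\C\colon|\tau-s|<s\}$. Their theorem is the subject of this paper.

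\subsection{The Transform in Complex Time}

Let $K$ be a connected Lie group of \textbf{compact type}, meaning that its Lie algebra $\kk$ has an $\mathrm{Ad}(K)$-invariant inner product. Fix such an inner product and an orthonormal basis $\{X_j\}$. Let $\KC$ be the complexification of $K$, let $J$ be multiplication by $i$ on its Lie algebra $\kk_\C$, and put $Y_j=JX_j$. We write $\tilde Z$ for the left-invariant vector field determined by $Z$. The heat kernel $\rho_t$ is the convolution kernel of $e^{t\Delta_K/2}$, where $\Delta_K=\sum_j\tilde X_j^2$. Throughout, $\tau=t+iu$ lies in the half-plane $\C_+=\{t>0\}$.

\begin{definition}
For $s>0$ and $\tau\in\D(s,s)$, let $\mu_{s,\tau}$ be the convolution kernel on $\KC$ of $e^{\Delta_{s,\tau}/2}$, where
\begin{equation}\label{e.Lap}
\Delta_{s,\tau}=\sum_j\left[\left(s-\frac t2\right)\tilde X_j^2+\frac t2\,\tilde Y_j^2-u\,\tilde X_j\tilde Y_j\right].
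\end{equation}
The holomorphic functions in $L^2(\KC,\mu_{s,\tau})$ form the space $\HL(\KC,\mu_{s,\tau})$.
\end{definition}

\begin{theorem}[{Driver--Hall--Kemp \cite[Theorems 1.2 and 1.6]{DHK}}]\label{t.main}
Let $K$ be a connected Lie group of compact type. The function $(t,k)\mapsto\rho_t(k)$ has a unique holomorphic extension $\rho_\C$ to $\C_+\times\KC$. If $s>0$, $\tau\in\D(s,s)$, and $f\in L^2(K,\rho_s)$, then
\[
(B_\tau f)(z)=\int_K\rho_\C(\tau,zk^{-1})f(k)\,dk
\]
converges absolutely for every $z\in\KC$ and is holomorphic in $z$. The map $B_\tau$ is unitary from $L^2(K,\rho_s)$ onto $\HL(\KC,\mu_{s,\tau})$.
\end{theorem}

On the boundary of the disk, $\Delta_{s,\tau}$ is no longer elliptic. For semisimple $K$ it still has a smooth positive heat kernel $\mu_{s,\tau}$, and our proof applies there too.

\begin{theorem}[Boundary times]\label{t.boundary}
If $K$ is compact, connected, and semisimple, then Theorem \ref{t.main} also holds for $|\tau-s|=s$, $\tau\ne0$.
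\end{theorem}

For earlier work on the real boundary point $\tau=2s$, see \cite{Hall1999,Hall2008}. Both theorems are proved in Section \ref{s.SBT}.

\subsection{An Outline of the Argument}

Isometry is a calculation with finite matrices. The difficulty is to show that a given $F\in\HL(\KC,\mu_{s,\tau})$ is in the range. Suppose for the moment that $K$ is compact. The Fourier components of $F$ under $K$ are matrix entries, and these are in the range. To recover $F$ from its components, one wants a bound on the norms of the translates of $F$.

Such a bound is immediate if the translates are measured at an earlier time. Let $p_r$ be the kernel of $e^{r\Delta_{s,\tau}/2}$. For $0<r<1$, the semigroup law says that
\[
\|F\|^2=\int_{\KC}\left(\int_{\KC}|F(wz)|^2p_r(z)\,dz\right)p_{1-r}(w)\,dw.
\]
We use this identity twice. First, by the mean value inequality in $w$, the inner integral is locally bounded. Fourier analysis then puts every translate $F(w\,\cdot)$ in the range of the transform with parameters $(rs,r\tau)$. Second, $p_{1-r}$ concentrates at the identity $e$ as $r\uparrow1$, so there are points $w\to e$ at which the inner integral is at most $2\|F\|^2$. The preimages of those translates are bounded, and a weak limit of them is a preimage of $F$.

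\subsection{Relation to Earlier Proofs}

The proof of surjectivity in \cite{DHK} follows the route of \cite{Hall1994,DH}. It compares $\mu_{s,\tau}$ pointwise with its average over $K$ (the averaging lemma). It identifies that average with a kernel $\nu_t$, in an appendix on essentially self-adjoint operators. It then invokes the density theorem for $\HL(\KC,\nu_t)$ from \cite{Hall1994}, and a theorem on tensor products of holomorphic $L^2$ spaces. None of these four steps is needed here. We also work with the integral $B_\tau$ from the start, so we need neither an abstractly defined unitary map nor lower bounds on $\mu_{s,\tau}$ that are uniform in $\tau$.

Several ingredients are borrowed. Continuing the character expansion of $\rho_t$ term by term, and decomposing a holomorphic function under $K$, both come from \cite{Hall1994}. It is noted in \cite{DHK} that the first of these extends to complex time; we use an elementary bound that requires no theory of weights. Identity \eqref{e.key} is the matrix form of the operator identity at the center of \cite{DHK}, whose real-time version is explained in \cite{Hall2001}. Lemma \ref{l.poly} is a condensed form of the Hermite-expansion approach of \cite[Section 3.2]{DH}. Working at an earlier time and passing to a limit is a device familiar from the study of the Taylor map \cite{Driver1995,DG}. What appears to be new is the derivation of surjectivity from the semigroup identity above.

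\section{Heat Kernels and Matrix Entries}\label{s.prelim}

\subsection{Compact-Type Groups and their Complexifications}

The group $K$ is an orthogonal direct product $K_0\times\R^d$ with $K_0$ compact and connected, and $\KC=(K_0)_\C\times\C^d$. Both $K$ and $\KC$ are unimodular. The map $(k,Y)\mapsto ke^{JY}$ is a diffeomorphism from $K_0\times\kk_0$ onto $(K_0)_\C$. A holomorphic function on $\KC$ is determined by its values on $K$. Every finite-dimensional complex representation of $K$ extends to a holomorphic representation of $\KC$, for which we use the same symbol. For these standard facts, see \cite[Lemma 7.5]{Milnor} and \cite{Hall1994,Driver1995,Hall2001}. Theorem \ref{t.main} does not depend on the normalization of Haar measure, so we give $K_0$ mass one and use Lebesgue measure on $\R^d$.

Let $p$ be a continuous, strictly positive function on $\KC$, and let $E\subset\KC$ be compact. The mean value inequality in finitely many coordinate polydisks gives a constant $C_{E,p}$ such that
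\begin{equation}\label{e.mean}
\sup_{w\in E}|\Phi(w)|^2\le C_{E,p}\int_{\KC}|\Phi(w)|^2p(w)\,dw\qquad\text{for all holomorphic }\Phi.
\end{equation}
In particular, $\HL(\KC,p)$ is a Hilbert space on which point evaluations are continuous. Our inner products are linear in the first variable.

\subsection{Heat Kernels}\label{s.heat}

Let $G$ be a connected unimodular Lie group, and let $L=\sum_a\tilde Z_a^2$, where the $Z_a$ generate its real Lie algebra. We use the following general facts \cite{Robinson,VSC}. There are smooth, strictly positive probability densities $p_r$, $r>0$, with $p_r(z^{-1})=p_r(z)$ and
\[
(e^{rL/2}\varphi)(w)=\int_G\varphi(wz)p_r(z)\,dz.
\]
For each neighborhood $U$ of $e$, we have $\int_Up_r\to1$ as $r\downarrow0$. The semigroup law reads
\begin{equation}\label{e.semigroup}
\int_G\varphi(z)p_{r'+r}(z)\,dz=\int_G\int_G\varphi(wz)\,p_{r'}(w)\,p_r(z)\,dw\,dz\qquad(\varphi\ge0).
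\end{equation}
Finally, if $\pi$ is a finite-dimensional representation of $G$, its entries belong to $L^2(G,p_r)$, and
\begin{equation}\label{e.moment}
\int_G\pi(z)p_r(z)\,dz=e^{r\pi_*(L)/2},\qquad\text{where }\pi_*(L)=\sum_a\pi_*(Z_a)^2.
\end{equation}
To see this, recall that $p_r$ is the density at time $r$ of the diffusion $z_r$ with generator $L/2$ started at $e$. By It\^o's formula, $M_r=\pi(z_r)$ satisfies
\[
dM_r=\sum_aM_r\pi_*(Z_a)\,db^a_r+\tfrac12M_r\pi_*(L)\,dr,
\]
with independent Brownian motions $b^a$. This linear equation has a square-integrable solution, and taking expectations gives \eqref{e.moment}.

These facts apply to $\Delta_K$. They also apply to $\Delta_{s,\tau}$, because $[X_j,Y_j]=0$ lets us complete the square in \eqref{e.Lap}:
\begin{equation}\label{e.squares}
\Delta_{s,\tau}=\left(s-\frac{|\tau|^2}{2t}\right)\sum_j\tilde X_j^2+\frac1{2t}\sum_j\bigl(t\tilde Y_j-u\tilde X_j\bigr)^2,
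\end{equation}
and
\begin{equation}\label{e.disk}
\tau\in\D(s,s)\iff s>\frac{|\tau|^2}{2t}\iff\operatorname{Re}\frac1\tau>\frac1{2s}.
\end{equation}

Both Laplacians split over the product decomposition, so their heat kernels factor. Thus $\mu_{s,\tau}(g,\zeta)=\mu^0_{s,\tau}(g)\gamma_{s,\tau}(\zeta)$, where $\mu^0_{s,\tau}$ is the heat kernel on $(K_0)_\C$ and $\gamma_{s,\tau}$ is a nondegenerate Gaussian density on $\C^d\cong\R^{2d}$. Likewise
\begin{equation}\label{e.rho}
\rho_t(k,x)=(2\pi t)^{-d/2}e^{-x\cdot x/2t}\sum_{\sigma}(\dim\sigma)\,e^{-t\lambda_\sigma/2}\Tr\sigma(k).
\end{equation}
Here $\sigma$ runs over the classes of irreducible unitary representations of $K_0$, and $\lambda_\sigma\geq0$ is defined by $\sigma_*(\Delta_{K_0})=-\lambda_\sigma I$. This is the usual character expansion, and its convergence at the identity says that
\begin{equation}\label{e.trace}
\sum_\sigma(\dim\sigma)^2e^{-\varepsilon\lambda_\sigma}<\infty\qquad\text{for all }\varepsilon>0.
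\end{equation}

\subsection{Matrix Entries}

A \textbf{matrix entry} on $K$ is a function $f(k)=\Tr(\pi(k)A)$, where $\pi$ is a representation of $K$ on some $\C^n$ and $A$ is an $n\times n$ matrix. Its extension to $\KC$ is a \textbf{holomorphic matrix entry}. Direct sums and tensor products show that matrix entries form an algebra. It contains the polynomials on $\R^d$, as one sees by letting $\R^d$ translate the polynomials of a given maximal degree. By the Peter--Weyl theorem and the density of polynomials in Gaussian $L^2$ spaces, matrix entries are dense in $L^2(K,\rho_s)$.

The next lemma takes care of the Euclidean factor on the holomorphic side.

\begin{lemma}\label{l.poly}
If $\gamma$ is a nondegenerate Gaussian density on $\C^d\cong\R^{2d}$, then holomorphic polynomials are dense in $\HL(\C^d,\gamma)$.
\end{lemma}

\begin{proof}
Let $\mathcal P_n$ be the space of polynomials in $\zeta$ and $\bar\zeta$ of degree at most $n$. Given $\Phi\in\HL(\C^d,\gamma)$, let $\Phi_n$ be its orthogonal projection onto $\mathcal P_n$ in $L^2(\gamma)$. Then $\Phi_n\to\Phi$, so it is enough to show that $\Phi_n$ is holomorphic.

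Write $\partial_j=\partial/\partial\zeta_j$ and $\bar\partial_j=\partial/\partial\bar\zeta_j$. Put $q=\bar\partial_j\Phi_n\in\mathcal P_{n-1}$. Since $\gamma$ is Gaussian, $q^*=-\gamma^{-1}\partial_j(\gamma q)$ belongs to $\mathcal P_n$. Integration by parts gives
\[
\|q\|^2=\langle\Phi_n,q^*\rangle=\langle\Phi,q^*\rangle=\langle\bar\partial_j\Phi,q\rangle=0.
\]
The third equality is justified by inserting a smooth cutoff $\chi(\zeta/R)$ and letting $R\to\infty$, since $\Phi$ times any polynomial is in $L^1(\gamma)$.
\end{proof}

\section{The Segal--Bargmann Transform}\label{s.SBT}

\subsection{Continuing the Heat Kernel}

\begin{proposition}\label{p.kernel}
The extension $\rho_\C$ exists and is unique. The function
\[
\kappa_{s,\tau,z}(k)=\rho_\C(\tau,zk^{-1})\,\rho_s(k)^{-1/2}
\]
belongs to $L^2(K,dk)$, and depends continuously in that space on $(s,\tau,z)$, for $s>0$, $\tau\in\D(s,s)$, and $z\in\KC$. For $f\in L^2(K,\rho_s)$, the integral
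\begin{equation}\label{e.B}
(B_\tau f)(z)=\int_K\kappa_{s,\tau,z}(k)\,f(k)\rho_s(k)^{1/2}\,dk
\end{equation}
converges absolutely and is holomorphic in $(\tau,z)\in\D(s,s)\times\KC$.
\end{proposition}

\begin{proof}
Any unit vector $Y\in\kk_0$ is part of an orthonormal basis, and $\sigma$ is unitary, so
\[
\|\sigma_*(Y)v\|^2\le-\langle\sigma_*(\Delta_{K_0})v,v\rangle=\lambda_\sigma\|v\|^2.
\]
Hence, for all $k\in K_0$ and $Y\in\kk_0$,
\[
\bigl|e^{-\tau\lambda_\sigma/2}\Tr\sigma(ke^{JY})\bigr|\le(\dim\sigma)\,e^{|Y|\sqrt{\lambda_\sigma}-t\lambda_\sigma/2}\le(\dim\sigma)\,e^{|Y|^2/t}e^{-t\lambda_\sigma/4}.
\]
By \eqref{e.trace}, the series in \eqref{e.rho} converges locally uniformly on $\C_+\times(K_0)_\C$. So \eqref{e.rho}, with the principal square root, defines the holomorphic function $\rho_\C$. Uniqueness follows from the identity theorem, applied first in $z$ and then in $\tau$.

Now let $(s,\tau,z)$ range over a compact subset of the stated region. The factor of $\kappa_{s,\tau,z}$ coming from $K_0$ is bounded, by continuity. Thus, for $(k,x)\in K_0\times\R^d$,
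\[
|\kappa_{s,\tau,z}(k,x)|\le C\exp\left(C|x|-\frac12\Bigl(\operatorname{Re}\frac1\tau-\frac1{2s}\Bigr)|x|^2\right)\le C'e^{-\varepsilon|x|^2}
\]
with uniform constants, where $\varepsilon>0$ by \eqref{e.disk}. This bound is in $L^2(K,dk)$, and its product with $|f|\rho_s^{1/2}$ is in $L^1(K,dk)$. The remaining claims follow from dominated convergence and Morera's theorem.
\end{proof}

\subsection{The Isometry}

\begin{proposition}\label{p.isometry}
For $s>0$ and $\tau\in\D(s,s)$, the map $B_\tau$ is an isometry from $L^2(K,\rho_s)$ into $\HL(\KC,\mu_{s,\tau})$. Its range contains every holomorphic matrix entry.
\end{proposition}

\begin{proof}
Let $f(k)=\Tr(\pi(k)A)$, and let $Q=\pi_*(\Delta_K)$. Because the inner product is $\mathrm{Ad}(K)$-invariant, $Q$ commutes with $\pi(K)$ and with $\pi_*(\kk)$. We have
\begin{equation}\label{e.entry}
(B_\tau f)(z)=\Tr\bigl(\pi(z)e^{\tau Q/2}A\bigr).
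\end{equation}
Indeed, for real $\tau$ and $z\in K$ the left side equals $\int_K\rho_\tau(k)f(kz)\,dk$, so \eqref{e.moment} applies; and both sides are holomorphic in $(\tau,z)$. Since $e^{\tau Q/2}$ is invertible, every holomorphic matrix entry has the form \eqref{e.entry}.

Consider the representation $\Pi=\pi\otimes\bar\pi$ of the real Lie group $\KC$, and set
\[
a_j=\pi_*(X_j)\otimes I,\qquad b_j=I\otimes\overline{\pi_*(X_j)},\qquad T=\tau\,Q\otimes I+\bar\tau\,I\otimes\bar Q.
\]
Then $\Pi_*(X_j)=a_j+b_j$ and $\Pi_*(Y_j)=i(a_j-b_j)$. As $a_j$ and $b_j$ commute,
\begin{equation}\label{e.key}
\begin{aligned}
\Pi_*(\Delta_{s,\tau})&=\sum_j\Bigl[\bigl(s-\tfrac t2\bigr)(a_j+b_j)^2-\tfrac t2(a_j-b_j)^2-iu(a_j^2-b_j^2)\Bigr]\\
&=\sum_j\bigl[s(a_j+b_j)^2-\tau a_j^2-\bar\tau b_j^2\bigr]=s\,\Pi_*(\Delta_K)-T.
\end{aligned}
\end{equation}
The matrix $T$ commutes with every $a_j$ and $b_j$, and \eqref{e.entry} gives
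\[
|(B_\tau f)(z)|^2=\Tr\bigl(\Pi(z)e^{T/2}(A\otimes\bar A)\bigr).
\]
Applying \eqref{e.moment} on $\KC$ and then on $K$, we obtain
\[
\int_{\KC}|B_\tau f|^2\mu_{s,\tau}\,dz=\Tr\bigl(e^{s\Pi_*(\Delta_K)/2}(A\otimes\bar A)\bigr)=\int_K|f|^2\rho_s\,dk.
\]

For general $f$, take matrix entries $f_n\to f$ in $L^2(K,\rho_s)$. The sequence $B_\tau f_n$ is Cauchy in $\HL(\KC,\mu_{s,\tau})$, and it converges pointwise to $B_\tau f$ by \eqref{e.B}. Hence $B_\tau f$ is its limit in norm, and $\|B_\tau f\|=\|f\|$.
\end{proof}

\subsection{Surjectivity}

\begin{notation}
Fix $s>0$ and $\tau\in\D(s,s)$. For $0<r\le1$ we have $r\tau\in\D(rs,rs)$ and $r\Delta_{s,\tau}=\Delta_{rs,r\tau}$, so the heat kernel of $\Delta_{s,\tau}$ at time $r$ is $p_r=\mu_{rs,r\tau}$. Put
\[
\mathcal H_r=\HL(\KC,p_r),\qquad\mathcal R_r=B_{r\tau}\bigl(L^2(K,\rho_{rs})\bigr),
\]
and write $\|\cdot\|_r$ for the norm of $L^2(\KC,p_r)$. For $w\in\KC$, let $F_w(z)=F(wz)$.
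\end{notation}

By Proposition \ref{p.isometry}, $\mathcal R_r$ is a closed subspace of $\mathcal H_r$ containing the holomorphic matrix entries. We must prove that $\mathcal R_1=\mathcal H_1$. For $F\in\mathcal H_1$ and $0<r<1$, the semigroup law \eqref{e.semigroup} gives
\begin{equation}\label{e.split}
\int_{\KC}\|F_w\|_r^2\;p_{1-r}(w)\,dw=\|F\|_1^2.
\end{equation}

\begin{lemma}\label{l.translate}
If $F\in\mathcal H_1$ and $0<r<1$, then $w\mapsto F_w$ is a locally bounded, weakly continuous map from $\KC$ to $\mathcal H_r$.
\end{lemma}

\begin{proof}
Let $w$ lie in a compact set $E$. For each $z$, apply \eqref{e.mean} to the holomorphic function $v\mapsto F(vz)$:
\[
|F(wz)|^2\le C_{E,p_{1-r}}\int_{\KC}|F(vz)|^2p_{1-r}(v)\,dv.
\]
Integrating against $p_r(z)\,dz$ and using \eqref{e.split} gives $\|F_w\|_r^2\le C_{E,p_{1-r}}\|F\|_1^2$. Weak continuity follows from this bound, since $w\mapsto F_w(z)$ is continuous for each $z$ and the point evaluations span a dense subspace of the dual of $\mathcal H_r$.
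\end{proof}

\begin{lemma}\label{l.range}
If $F\in\mathcal H_1$ and $0<r<1$, then $F_w\in\mathcal R_r$ for every $w\in\KC$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an irreducible unitary representation of $K_0$, with entries $\sigma_{ab}$. By Lemma \ref{l.translate}, the weak integral
\[
\Psi=\int_{K_0}\sigma_{ab}(k^{-1})F_{wk}\,dk
\]
exists in $\mathcal H_r$. We claim that $\Psi\in\mathcal R_r$. Evaluate at $(g,\zeta)\in K_0\times\C^d$, where $F_{wk}(g,\zeta)=F_w(kg,\zeta)$, and replace $k$ by $kg^{-1}$. This gives
\[
\Psi(g,\zeta)=\sum_m\sigma_{am}(g)\int_{K_0}\sigma_{mb}(k^{-1})F_w(k,\zeta)\,dk.
\]
Both sides are holomorphic, so the identity holds for all $g\in(K_0)_\C$. Choose a basis $\{\varphi_l\}$ for the span of the functions $\sigma_{am}$ that is orthonormal in $L^2(\mu^0_{rs,r\tau})$. Then $\Psi$ is a finite sum $\sum_l\varphi_l(g)\Phi_l(\zeta)$ with each $\Phi_l$ entire, and
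\[
\sum_l\|\Phi_l\|^2_{L^2(\gamma_{rs,r\tau})}=\|\Psi\|_r^2<\infty.
\]
By Lemma \ref{l.poly}, each $\Phi_l$ is a limit of holomorphic polynomials in $L^2(\gamma_{rs,r\tau})$. So $\Psi$ is a limit in $\mathcal H_r$ of holomorphic matrix entries, which proves the claim.

Now let $H\in\mathcal H_r$ be orthogonal to $\mathcal R_r$. By the claim, every Fourier coefficient of the continuous function $k\mapsto\langle F_{wk},H\rangle$ on $K_0$ is zero. By the Peter--Weyl theorem, this function vanishes. Taking $k=e$ gives $\langle F_w,H\rangle=0$, and therefore $F_w\in\mathcal R_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
After Propositions \ref{p.kernel} and \ref{p.isometry}, it remains to find a preimage of a given $F\in\mathcal H_1$. Let $U_n$ be a decreasing base of neighborhoods of $e$ in $\KC$, and choose $r_n\uparrow1$ with $\int_{U_n}p_{1-r_n}>1/2$. By \eqref{e.split}, there is a point $w_n\in U_n$ with
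\[
\|F_{w_n}\|_{r_n}^2\le2\|F\|_1^2.
\]
By Lemma \ref{l.range}, $F_{w_n}=B_{r_n\tau}f_n$ for some $f_n\in L^2(K,\rho_{r_ns})$. Put $h_n=f_n\rho_{r_ns}^{1/2}$. Proposition \ref{p.isometry} gives $\|h_n\|^2_{L^2(K,dk)}\le2\|F\|_1^2$, so along a subsequence $h_n$ converges weakly to some $h\in L^2(K,dk)$. For each $z$, Proposition \ref{p.kernel} shows that $\kappa_{r_ns,r_n\tau,z}\to\kappa_{s,\tau,z}$ in norm. Hence, by \eqref{e.B},
\[
F(z)=\lim_nF(w_nz)=\lim_n\int_K\kappa_{r_ns,r_n\tau,z}\,h_n\,dk=\int_K\kappa_{s,\tau,z}\,h\,dk.
\]
That is, $F=B_\tau f$ with $f=h\rho_s^{-1/2}\in L^2(K,\rho_s)$.
\end{proof}

\subsection{The Boundary of the Disk}

\begin{proof}[Proof of Theorem \ref{t.boundary}]
The strict inequality in \eqref{e.disk} was used in two places. One was the Gaussian bound in Proposition \ref{p.kernel}. Here $d=0$, so that proposition and \eqref{e.entry} hold for all $s>0$ and $\tau\in\C_+$.

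The other was to ensure that the vector fields in \eqref{e.squares} generate $\kk_\C$, so that Section \ref{s.heat} applies. When $|\tau-s|=s$ and $\tau\ne0$, the first term of \eqref{e.squares} vanishes. The remaining vectors $tY_j-uX_j$ span the real subspace $c\kk$ of $\kk_\C$, where $c=i\tau$. Since $[\kk,\kk]=\kk$, their brackets span $c^2\kk$. As $c$ is not real, $c\kk+c^2\kk=\kk_\C$, so Section \ref{s.heat} still applies.

The condition $|\tau-s|=s$ is preserved when $(s,\tau)$ is replaced by $(rs,r\tau)$. The proofs of isometry and surjectivity therefore hold as written.
\end{proof}

\end{document}
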